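\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{Dimension-free functional inequalities for Gaussian convolutions:\\
a short proof via the logarithmic mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that a compactly supported probability measure on
$\dR^d$, convolved with a Gaussian, satisfies Poincar\'e and logarithmic
Sobolev inequalities with constants independent of $d$. The proof uses only
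the corresponding Gaussian inequalities and those of H\"older and Jensen.
It consists in averaging H\"older's inequality along the segment between two
points of the support, which produces exactly the logarithmic mean needed
to control the entropy. We deduce the bounds of Bardet, Gozlan, Malrieu and
Zitt, with the dimension removed.

\medskip

\textbf{Keywords:} logarithmic Sobolev inequality, Poincar\'e inequality,
Gaussian mixture, logarithmic mean

\textbf{MSC2020:} 60E15; 39B62; 26D10
\end{abstract}

\section{Introduction}

Concentration of measure and convergence to equilibrium in high dimension
are often derived from Poincar\'e or logarithmic Sobolev inequalities, and
the value of such a derivation depends on how the constants vary with the
dimension. We begin with the definitions and the classical facts that we
use; they can all be found in \cite{BGL14}.

Given a probability measure $\nu$ on $\dR^d$, let $C_P(\nu)$ and
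$C_{LS}(\nu)$ be the best constants such that, for all smooth $f$,
\[
\Var_\nu(f)\leq C_P(\nu)\int|\nabla f|^2d\nu
\qquad\text{and}\qquad
\Ent_\nu(f^2)\leq C_{LS}(\nu)\int|\nabla f|^2d\nu,
\]
where $\Ent_\nu(g)=\int g\log g\,d\nu-\int g\,d\nu\,\log\int g\,d\nu$.
One always has $2C_P\leq C_{LS}$. The Gaussian law $\gamma_{x,\delta}$ with
mean $x$ and covariance $\delta^2I_d$ satisfies \cite{Gro75}
\begin{equation}\label{eq:gauss}
C_P(\gamma_{x,\delta})=\delta^2,\qquad C_{LS}(\gamma_{x,\delta})=2\delta^2.
\end{equation}
By the Bakry--\'Emery criterion, $C_{LS}(e^{-V}dz)\leq 2/\rho$ whenever $V$
is smooth and $\Hess V\geq\rho I_d$ with $\rho>0$.

\bigskip

We are concerned with bounded random vectors perturbed by Gaussian noise,
a setting studied in \cite{Zim13,WW16,BGMZ}. The following notation is used
throughout.
\begin{itemize}
\item $\mu$ is a probability measure on the closed Euclidean ball
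  $B_d(0,R)$;
\item $Z$ is a standard Gaussian vector, $\gamma_\delta$ is the density of
  $\delta Z$, and $\nu=\mu\star\gamma_\delta$;
\item $r=R^2/\delta^2$;
\item $C_d(\delta,R)$ is the supremum of $C_{LS}(\mu\star\gamma_\delta)$
  over all such $\mu$.
\end{itemize}
The main results of Bardet, Gozlan, Malrieu and Zitt read as follows.

\begin{thm}[{Explicit bounds, \cite[Theorems 1.2 and 1.3]{BGMZ}}]
\label{thm:BGMZ}\
\begin{itemize}
\item[(i)] In every dimension, $C_P(\nu)\leq\delta^2e^{4r}$.
\item[(ii)] If $\delta>R$, then $C_d(\delta,R)\leq2\delta^4/(\delta^2-R^2)$.
\item[(iii)] In dimension one, $C_1(\delta,R)\leq4\delta^2e^{8r/\pi}$.
\item[(iv)] If $\delta\leq R$, then
  $C_d(\delta,R)\leq(K_1d+K_2r)R^2e^{4r}$, with $K_1,K_2$ universal.
\end{itemize}
\end{thm}

The 2015 preprint states (ii) without the factor $2$. This is a misprint, as
one sees from \eqref{eq:gauss} by taking for $\mu$ a point mass and letting
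$R\to0$.

In \cite{BGMZ}, item (i) comes from a $\chi^2$ estimate, (iii) from Miclo's
perturbation trick, and (iv) from a Lyapunov criterion. The authors
conjectured, after Zimmermann, that $d$ can be removed from (iv). This is now
known, and three approaches are closest to ours.
\begin{itemize}
\item Chen, Chewi and Niles-Weed \cite{CCN21} settled the conjecture, with
  the bound $12(\delta^2+4R^2)e^{4r}$. They derive a defective logarithmic
  Sobolev inequality from the Donsker--Varadhan formula, prove a Poincar\'e
  inequality separately, and combine the two by the tightening lemma.
\item Mikulincer and Shenfeld \cite{MS23} obtain $2\delta^2e^r$. They
  construct the heat flow transport map of Kim and Milman and bound its
  Jacobian along the flow. See \cite{BP24} for an extension.
\item Davies, Lee, Sandhu and Shi \cite[Section 6]{DLSS26} treat Lipschitz
  perturbations of the Gaussian potential by taking a convex envelope, then
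  applying the Bakry--\'Emery criterion and the Holley--Stroock lemma. Since
  $\log(d\nu/d\gamma_{0,\delta})$ is $R/\delta^2$-Lipschitz \cite{BGMZ},
  their result gives $4\delta^2e^r$.
\end{itemize}

We show that the entropy can be estimated directly, with no tightening, no
transport map and no perturbation or curvature criterion.

\begin{thm}[Dimension-free bounds]\label{thm:main}
For all $d\geq1$, $\delta>0$ and $R\geq0$,
\[
C_P(\mu\star\gamma_\delta)\leq\delta^2+2R^2\exp\Big(\frac{R^2}{2\delta^2}\Big),
\qquad
C_{LS}(\mu\star\gamma_\delta)\leq2\delta^2+8R^2\exp\Big(\frac{R^2}{\delta^2}\Big).
\]
\end{thm}

This improves (i), extends (iii) to every dimension, and gives (iv) with
$K_1=0$. It also implies the transport-entropy inequalities and the partial
results of \cite[Theorems 1.4 and 1.5]{BGMZ}. It does not contain (ii), which
is sharper for small $r$. That item is a two-line application of the
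Bakry--\'Emery criterion, which we reproduce rather than simplify. Our
logarithmic Sobolev constant exceeds that of \cite{MS23} by a factor of at
most $1+4r$; the gain is in the proof.

The ingredients are classical. We split the variance and the entropy of a
mixture as in \cite{CM10,BGMZ,CCN21}. Estimating a difference of means along
an interpolation between two components is an idea from \cite{CM10,MS14}.
Lemma~\ref{lem:segment} below is the well-known semi-log-convexity of the
heat semigroup (see for instance \cite{EL18}), and the logarithmic mean is a
standard tool for entropy on discrete spaces \cite{Maa11}. The step that we
have not found in the literature is to apply Lemma~\ref{lem:segment} both to
$|\nabla f|^2$ and to $f^2$, so that the logarithmic mean appears and the
resulting inequality has no defect.

\paragraph{Outline of the paper.}
Section~\ref{sec:interpolation} contains the whole proof of
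Theorem~\ref{thm:main}. In Section~\ref{sec:special} we complete the proof of
Theorem~\ref{thm:BGMZ} and recover the other statements of \cite{BGMZ}. We
then adapt the argument to obtain the exact exponential rate as
$\delta\to0$, and to non-Gaussian noise.

\section{Interpolation arguments}\label{sec:interpolation}

By the usual truncation argument, we may assume that the smooth test
function $f$ is bounded, has bounded gradient, and is not identically zero.
For bounded measurable $g$, put
\[
Pg(x)=\dE\,g(x+\delta Z)=\int g(z)\,\gamma_\delta(z-x)\,dz .
\]
Then $\int g\,d\nu=\int Pg\,d\mu$, and $P$ commutes with the gradient. We
write
\[
K=e^{r/2},\qquad h=P\big(|\nabla f|^2\big),\qquad\text{so that}\qquad
\int h\,d\mu=\int|\nabla f|^2d\nu .
\]
Below, $x$ and $y$ are points of $B_d(0,R)$, and $x_t=(1-t)x+ty$ for
$t\in[0,1]$.

\subsection{H\"older's inequality along a segment}

The logarithmic mean of $a,b\geq0$ is $\Lambda(a,b)=\int_0^1a^{1-t}b^t\,dt$.
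It is at most $(a+b)/2$, because $a^{1-t}b^t\leq(1-t)a+tb$. For distinct
positive $a$ and $b$ it equals $(a-b)/(\log a-\log b)$.

\begin{lem}[Interpolation]\label{lem:segment}
If $g\geq0$ is bounded and measurable, then
$Pg(x_t)\leq K\,Pg(x)^{1-t}\,Pg(y)^t$. Consequently
\begin{equation}\label{eq:segment}
\int_0^1Pg(x_t)\,dt\leq K\,\Lambda\big(Pg(x),Pg(y)\big)
\leq K\,\frac{Pg(x)+Pg(y)}{2}.
\end{equation}
\end{lem}

\begin{proof}
We have $|z-x_t|^2=(1-t)|z-x|^2+t|z-y|^2-t(1-t)|x-y|^2$ and
$t(1-t)|x-y|^2\leq R^2$. Hence
\begin{equation}\label{eq:kernel}
\gamma_\delta(z-x_t)\leq K\,\gamma_\delta(z-x)^{1-t}\,\gamma_\delta(z-y)^t .
\end{equation}
Integrate against $g(z)\,dz$ and apply H\"older's inequality. Integrating
the result in $t$ gives \eqref{eq:segment}.
\end{proof}

\subsection{Poincar\'e inequality}

Let $u=Pf$. Since $\nu=\int\gamma_{x,\delta}\,d\mu(x)$,
\[
\Var_\nu(f)=\int\Var_{\gamma_{x,\delta}}(f)\,d\mu(x)
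+\frac12\iint\big(u(x)-u(y)\big)^2d\mu(x)\,d\mu(y).
\]
By \eqref{eq:gauss}, the first term is at most $\delta^2\int h\,d\mu$. For
the second, $|\nabla u|^2=|P(\nabla f)|^2\leq h$, so \eqref{eq:segment} with
$g=|\nabla f|^2$ gives
\[
\big(u(x)-u(y)\big)^2\leq|x-y|^2\int_0^1h(x_t)\,dt
\leq2R^2K\big(h(x)+h(y)\big).
\]
Integrating in $x$ and $y$, we get
$\Var_\nu(f)\leq(\delta^2+2R^2K)\int h\,d\mu$. This is the first bound of
Theorem~\ref{thm:main}.

\subsection{Logarithmic Sobolev inequality}\label{sec:LSI}

Now let $u=P(f^2)$, a smooth positive function. We have
\[
\Ent_\nu(f^2)=\int\Ent_{\gamma_{x,\delta}}(f^2)\,d\mu(x)+\Ent_\mu(u),
\]
and by \eqref{eq:gauss} the first term is at most $2\delta^2\int h\,d\mu$.
For the second, Jensen's inequality
$\log\int u\,d\mu\geq\int\log u\,d\mu$ yields
\begin{equation}\label{eq:jensen}
\Ent_\mu(u)\leq\Cov_\mu(u,\log u)
=\frac12\iint\frac{\big(u(x)-u(y)\big)^2}{\Lambda\big(u(x),u(y)\big)}
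\,d\mu(x)\,d\mu(y).
\end{equation}
By Cauchy--Schwarz, $|\nabla u|=2|P(f\nabla f)|\leq2\sqrt{uh}$. Integrate
this along the segment, use Cauchy--Schwarz in $t$, and apply
\eqref{eq:segment} to $g=f^2$ and to $g=|\nabla f|^2$:
\begin{equation}\label{eq:key}
\begin{aligned}
\big(u(x)-u(y)\big)^2
&\leq16R^2\int_0^1u(x_t)\,dt\int_0^1h(x_t)\,dt\\
&\leq8R^2K^2\,\Lambda\big(u(x),u(y)\big)\,\big(h(x)+h(y)\big).
\end{aligned}
\end{equation}
When \eqref{eq:key} is inserted in \eqref{eq:jensen}, the logarithmic means
cancel, leaving $\Ent_\mu(u)\leq8R^2K^2\int h\,d\mu$. Therefore
$\Ent_\nu(f^2)\leq(2\delta^2+8R^2K^2)\int|\nabla f|^2d\nu$, and
Theorem~\ref{thm:main} is proved. \qed

\section{Special cases and extensions}\label{sec:special}

\subsection{Proof of Theorem~\ref{thm:BGMZ}}

Items (i), (iii) and (iv) are comparisons of constants with
Theorem~\ref{thm:main}. For (i),
\[
1+2re^{r/2}\leq(1+2r)e^{r/2}\leq e^{5r/2}\leq e^{4r}.
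\]
For (iii), note that $1+4r\leq2+3r+\frac94r^2\leq2e^{3r/2}$. So, in every
dimension,
\begin{equation}\label{eq:alld}
C_d(\delta,R)\leq2\delta^2(1+4r)e^r\leq4\delta^2e^{5r/2}
\leq4\delta^2e^{8r/\pi}.
\end{equation}
If $\delta\leq R$, then $r\geq1$ and $C_d(\delta,R)\leq10R^2e^r$. Thus (iv)
holds with $K_1=0$ and $K_2=10$.

For (ii) we argue as in \cite{BGMZ}. Let
$p(z)=\int\gamma_\delta(z-x)\,d\mu(x)$ be the density of $\nu$. The
probability measure $d\mu_z(x)=p(z)^{-1}\gamma_\delta(z-x)\,d\mu(x)$ lives on
$B_d(0,R)$, so its covariance matrix is at most $R^2I_d$. Differentiating
twice under the integral,
\[
\Hess(-\log p)(z)=\delta^{-2}I_d-\delta^{-4}\Cov(\mu_z)
\geq\frac{\delta^2-R^2}{\delta^4}\,I_d ,
\]
and the Bakry--\'Emery criterion gives (ii). \qed

\subsection{Transport-entropy inequalities and partial results}

Let $\cT_2$ and $\cT_{2,4}$ be the optimal transport costs for $|x-y|^2$ and
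$\|x-y\|_4^2$, and let $H$ be the relative entropy. The Otto--Villani theorem
\cite{OV00,BGL01} states that $\cT_2(\eta,\nu)\leq C_{LS}(\nu)H(\eta|\nu)$
for every probability measure $\eta$. As $\|\cdot\|_4\leq|\cdot|$, we obtain
\[
\cT_{2,4}(\eta,\nu)\leq\cT_2(\eta,\nu)\leq8\delta^2(1+r)e^{r}\,H(\eta|\nu).
\]
This is \cite[Theorem 1.4]{BGMZ}, with $e^r$ in place of $e^{4r}$ and without
the factor $\sqrt d$ for $\cT_2$.

Three of the four statements in \cite[Theorem 1.5]{BGMZ} concern the range
$\delta>R/\sqrt2$, radial measures, and log-convex test functions. They are
special cases of \eqref{eq:alld}. The remaining one is the bound
$\delta^2+3\log(N)\delta^2e^{4r}$ for uniform measures on $N\geq3$ points. It
follows from $2+8re^r\leq3(1+3r)e^r\leq3e^{4r}$.

\subsection{Small variance}

A truncation in \eqref{eq:key} halves the exponent in the logarithmic Sobolev
constant, and no further reduction of the exponent is possible.

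\begin{thm}[Exponential rate]
If $\delta\leq R$, then in every dimension
\[
\frac{2\delta^3}{3R}\,e^{r/2}\leq C_d(\delta,R)
\leq2\delta^2+4e\,R^2(2+r)\,e^{r/2}.
\]
\end{thm}

We do not claim this rate as new: optimizing the free parameter in the convex
envelope argument of \cite{DLSS26} also yields it, with a better prefactor.

\begin{proof}
Keep the notation of Section~\ref{sec:LSI}, and suppose that
$a=u(x)>b=u(y)$. Let $s$ be the last time in $[0,1]$ at which $u(x_s)=a$,
and let $\theta\in(0,1]$. For $t\geq s$ we have $u(x_t)\leq a$, so by
Lemma~\ref{lem:segment},
\[
u(x_t)\leq a^{1-\theta}u(x_t)^\theta\leq K^\theta a\,(b/a)^{\theta t}.
\]
Since $(b/a)^\theta\geq b/a$, it follows that
\[
\int_s^1u(x_t)\,dt\leq K^\theta a\,\frac{1-(b/a)^\theta}{\theta\log(a/b)}
\leq\frac{K^\theta}{\theta}\,\Lambda(a,b).
\]
As $a-b=u(x_s)-u(y)$, the first line of \eqref{eq:key} holds with both
integrals taken over $[s,1]$. We may therefore replace $K^2$ by
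$K^{1+\theta}/\theta$ in the second line. Choosing $\theta=2/(2+r)$, for
which $K^\theta\leq e$, gives the upper bound.

For the lower bound, rescale so that $\delta=1\leq R$. Let $\mu$ be uniform
on $\{\pm Re_1\}$, where $e_1$ is the first basis vector, and take the
Lipschitz function $f(z)=\max(-1,\min(1,Rz_1))$. It has mean zero, and
$\Var_\nu(f)\geq\nu(|z_1|\geq R)\geq1/2$. Under $\nu$, the coordinate $z_1$
has density $(2\pi)^{-1/2}e^{-(z_1^2+R^2)/2}\cosh(Rz_1)$, so
\[
\int|\nabla f|^2d\nu\leq R^2\cdot\frac2R\cdot\frac{\cosh1}{\sqrt{2\pi}}\,
e^{-R^2/2}\leq\frac32\,R\,e^{-R^2/2}.
\]
Hence $C_{LS}(\nu)\geq2C_P(\nu)\geq2e^{R^2/2}/(3R)$.
\end{proof}

\subsection{Non-Gaussian noise}

Apart from \eqref{eq:gauss}, the Gaussian entered
Section~\ref{sec:interpolation} only through \eqref{eq:kernel}. Let
$\eta=e^{-V}dz$ be a probability measure with $V$ of class $\mathcal C^2$ and
$\Hess V\leq LI_d$, where $L>0$. No convexity is assumed. The concavity of
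$V-\frac L2|\cdot|^2$ gives
\[
V(z-x_t)\geq(1-t)V(z-x)+tV(z-y)-\frac L2\,t(1-t)|x-y|^2,
\]
so $e^{-V}$ satisfies \eqref{eq:kernel} with $K=e^{LR^2/2}$. The same proof
then shows that
\[
C_P(\mu\star\eta)\leq C_P(\eta)+2R^2e^{LR^2/2},\qquad
C_{LS}(\mu\star\eta)\leq C_{LS}(\eta)+8R^2e^{LR^2}.
\]

\end{document}
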